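\documentclass[11pt]{article}
\usepackage{a4}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\IC}{{\mathbb C}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\IQ}{{\mathbb Q}}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\ch}{{\rm ch}}
\newcommand{\GL}{{\rm GL}}

\begin{document}

\title{On the Cobordism Class of the Hilbert Scheme\\
of a Surface: a Proof by Switching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Ellingsrud, G\"ottsche and Lehn showed that the complex cobordism class of a
smooth projective surface determines those of its Hilbert schemes of points.
We give a short proof without induction. It rests on an involution which
exchanges, inside an empty spherical shell, a subscheme of the surface and a
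subscheme of its tangent plane. The same argument applies to integrals of
tautological classes.
\end{abstract}

Throughout, $S$ is a smooth complex projective surface, possibly disconnected,
and $S^{[n]}$ is its Hilbert scheme of $n$ points. By Fogarty \cite{Fogarty},
$S^{[n]}$ is a projective manifold of dimension $2n$ in which the reduced
subschemes are dense. Write $\Omega$ for the complex cobordism ring tensored
with $\IQ$, and put
$$H(S):=\sum_{n\ge0}[S^{[n]}]\,z^n\in\Omega[[z]].$$
The purpose of this note is to give a simple proof of the main theorem of
\cite{EGL} and of its corollary.

\begin{theorem}\label{main}--- If two surfaces satisfy $[S]=[S']$ in $\Omega$,
then $H(S)=H(S')$.
\end{theorem}

\begin{corollary}\label{cor}--- A relation $[S]=a_1[S_1]+a_2[S_2]$ with
$a_1,a_2\in\IQ$ implies $H(S)=H(S_1)^{a_1}H(S_2)^{a_2}$.
\end{corollary}

We handle all Chern numbers at once. Let $\Lambda=\IQ[t_1,t_2,\ldots]$ and
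consider the characteristic class
$$\Phi(E):=\exp\Big(\sum_{k\ge1}t_k\,\ch_k(E)\Big),\qquad\mbox{so that }\
\Phi(E\oplus E')=\Phi(E)\Phi(E').$$
By Newton's formulae, knowing $\int_Z\Phi(T_Z)\in\Lambda$ is equivalent to
knowing all Chern numbers of $Z$, and these determine the cobordism class
\cite{Milnor}. Hence $[Z]\mapsto\int_Z\Phi(T_Z)$ is an injective ring
homomorphism $\Omega\to\Lambda$. It takes $H(S)$ to
$$h_S:=\sum_{n\ge0}z^n\int_{S^{[n]}}\Phi(T_{S^{[n]}}).$$
Since the numbers $c_1^2(S)$ and $c_2(S)$ are linear functions of $[S]$, both
the theorem and the corollary follow from

\begin{proposition}\label{exp}--- There are series $A_1,A_2\in z\Lambda[[z]]$,
independent of $S$, with
$$h_S=\exp\big(c_1^2(S)A_1+c_2(S)A_2\big).$$
In particular, every Chern number of $S^{[n]}$ is a universal rational
polynomial in $c_1^2(S)$ and $c_2(S)$.
\end{proposition}

The idea is as follows. The derivative of $h_S$ is an integral over subschemes
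with a marked point $x$. Near $x$, the surface looks like the projective plane
that compactifies $T_xS$. Take a subscheme of $S$ and a subscheme of this
plane, of total length $n$. Among $n+1$ disjoint shells around $x$, one meets
neither subscheme. Exchange the parts of the two subschemes that lie inside
the first such shell. This moves the marked point from the surface to the
plane and, for a suitable connection, does not change the integrand. The result
is formula (\ref{formula}) below, which expresses $\log h_S$ by characteristic
classes of the vector bundle $T_S$.

The original proof \cite{EGL} is an induction through the incidence variety
$S^{[n,n+1]}$. It uses the irreducibility of this variety, its description as
a projectivized ideal sheaf, a formula for the tangent bundle of $S^{[n]}$ in
terms of Ext sheaves, a recursion in $K$-theory, and Riemann--Roch without
denominators. Grivaux \cite{Grivaux} adapted it to almost complex
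four-manifolds. Related universality results have been obtained by
degeneration \cite{Tzeng} and by wall-crossing \cite{Nesterov}.

Closest to this note is the method of Li \cite{Li}, with which Rennemo
\cite{Rennemo} reproved and extended the theorem, and which B\'erczi and Szenes
\cite{BS} combined with equivariant integration. There one approximates the
Hilbert scheme by spaces indexed by the partitions of $\{1,\ldots,n\}$, forms
an alternating sum of classes concentrated near the small diagonal of $S^n$,
lifts it to relative cohomology compatibly with a linear model, and concludes
by induction. We take the map $\ell$ of Lemma \ref{tube} from Li, and the
model $\IP(T_S\oplus\ko_S)$, with the appeal to a classifying space, from
Rennemo. The approximating spaces, the alternating sum, its lift and the
induction are all replaced by the exchange just described. Exchanging parts of
two configurations is a familiar device in combinatorics \cite{GV} and in
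statistical mechanics \cite{vdB}; we know of no earlier use of it for this
problem. Unlike the recursion of \cite{EGL}, the argument is transcendental.


\section{The geometric set-up}

We compare two families of pointed surfaces over $S$:
$$X:=S\times S\qquad\mbox{and}\qquad Y:=\IP(T_S\oplus\ko_S).$$
The fibre of $X$ over $x$ is $\{x\}\times S$, with marked point $(x,x)$. The
fibre of $Y$ is the projective completion of $T_xS$, with marked point $0$.
The relative Hilbert scheme $X^{[n]}$ is $S\times S^{[n]}$, and $Y^{[n]}$ is
the bundle with fibre $(\IP^2)^{[n]}$ associated to $T_S$. For any relative
Hilbert scheme we write $p$ for the projection to $S$ and $T$ for the tangent
bundle along the fibres of $p$.

Let $W_X^n\subset X^{[n]}$ be the closure of the locus of reduced subschemes
that contain the marked point of their fibre. It has pure codimension $2$, and
is empty if $n=0$. Define two series in $H^*(S,\Lambda)[[z]]$ by
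$$h_X:=\sum_{n\ge0}z^n\,p_*\big(\Phi(T)\cap[X^{[n]}]\big),\qquad
g_X:=\sum_{n\ge0}z^n\,p_*\big(\Phi(T)\cap[W_X^n]\big),$$
where homology and cohomology are identified by Poincar\'e duality. Define
$W_Y^n$, $h_Y$ and $g_Y$ in the same way. The constant terms of $h_X,h_Y$ are
$1$, and those of $g_X,g_Y$ are $0$.

\begin{lemma}\label{two}--- i) One has $h_X=h_S\cdot1$ and
$\int_Sg_X=z\frac{d}{dz}h_S$.

ii) The coefficients of $h_Y$ and $g_Y$ are polynomials over $\Lambda$ in the
classes $c_1(T_S)$ and $c_2(T_S)$, and these polynomials are independent of $S$.
\end{lemma}

\begin{proof} i) On $X^{[n]}=S\times S^{[n]}$ the bundle $T$ is the pull-back
of $T_{S^{[n]}}$. The projection $W_X^n\to S^{[n]}$ has degree $n$, because a
reduced subscheme has $n$ points to mark.

ii) The group $\GL_2$ acts on $Q=(\IP^2)^{[n]}$ through its action on
$\IC^2\subset\IP^2$. The tangent bundle of $Q$ is equivariant, and the closure
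of the locus of reduced subschemes containing $0$ is invariant. So both have
equivariant classes. Equivariant integration over $Q$ takes values in
$H^*(B\GL_2,\IQ)=\IQ[c_1,c_2]$, and substituting the Chern classes of a rank
two bundle gives the push-forward along the associated bundle with fibre $Q$
(see \cite{AF}). Apply this to $T_S$.
\end{proof}

Near the marked points, the two families can be identified. Recall that the
finite subschemes supported in an analytic open set form an open subset of the
Hilbert scheme, namely the Douady space of that open set \cite{Douady,dCM}. By
its universal property, a holomorphic family of open embeddings induces a
holomorphic family of open embeddings of Douady spaces.

\begin{lemma}\label{tube}--- There are an open neighbourhood $N_X\subset X$ of
the diagonal, an open disc bundle $N_Y\subset T_S\subset Y$ for a Hermitian
metric, and a diffeomorphism $\ell:N_X\to N_Y$ over $S$ which is holomorphic
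on the fibres and matches the marked points. The induced maps
$N_X^{[n]}\to N_Y^{[n]}$ are diffeomorphisms, holomorphic on the fibres.
\end{lemma}

\begin{proof} Cover $S$ by finitely many holomorphic charts $u_\alpha$, choose
a subordinate partition of unity $\rho_\alpha$, and put, for $y$ near $x$,
\begin{equation}\label{ell}
\ell(x,y):=\sum_\alpha\rho_\alpha(x)\,
(d_xu_\alpha)^{-1}\big(u_\alpha(y)-u_\alpha(x)\big)\in T_xS.
\end{equation}
This is holomorphic in $y$. At $y=x$ it vanishes and its derivative in $y$ is
the identity. The inverse function theorem and the compactness of $S$ now give
$N_X$ and $N_Y$.

If the $\rho_\alpha(x)$ in (\ref{ell}) are replaced by independent complex
parameters, the formula becomes holomorphic in all variables. Near the support
of a given subscheme of $(N_X)_{x_0}$, and for parameters near
$(x_0,(\rho_\alpha(x_0)))$, it is a family of open embeddings, and so acts
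holomorphically on subschemes. Substituting $\rho_\alpha(x)$ back, we see that
$N_X^{[n]}\to N_Y^{[n]}$ is smooth. It is biholomorphic on each fibre over
$S$, hence a diffeomorphism.
\end{proof}


\section{The involutions and the tangent bundle}

Fix $n$, and consider the projective manifold
$$M:=(X\sqcup Y)^{[n]}=\coprod_{a+b=n}X^{[a]}\times_SY^{[b]}.$$
Rescale the metric so that $N_Y$ has radius $n+2$. Let $r$ be the continuous
function on $X\sqcup Y$ which is the norm on $N_Y$, the norm of $\ell$ on
$N_X$, and $n+2$ elsewhere. For $j=1,\ldots,n+1$ define open subsets of $M$ by
$$U_j:=\{\xi\mid r\ne j\mbox{ on }\xi\},\qquad
V_j:=\{\xi\mid |r-j|>\textstyle\frac13\mbox{ on }\xi\}.$$
The closure of $V_j$ lies in $U_j$. The $n+1$ shells $\{|r-j|\le\frac13\}$ are
disjoint and $\xi$ has at most $n$ points, so that
\begin{equation}\label{cover}
M=V_1\cup\ldots\cup V_{n+1}.
\end{equation}

Let $\sigma_j$ be the involution of $\{r\neq j\}\subset X\sqcup Y$ which is
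the identity on $\{r>j\}$ and exchanges the two halves of $\{r<j\}$ by means
of $\ell$ and $\ell^{-1}$. These involutions preserve $r$, exchange the two
marked points, and commute wherever both are defined.

By Lemma \ref{tube}, $\sigma_j$ induces a smooth involution of $U_j$ over $S$,
holomorphic on the fibres, which we again call $\sigma_j$. As $r$ is
preserved, $\sigma_j$ preserves membership in every $U_i$ and every $V_i$.
Differentiating along the fibres lifts the $\sigma_j$ to commuting complex
linear involutions of $T$.

\begin{lemma}\label{conn}--- Let $E$ be a complex vector bundle on $M$ to which
the $\sigma_j$ lift as commuting involutions, for instance $E=T$. Then $E$ has
a connection $\nabla$ with $\sigma_j^*\nabla=\nabla$ over $V_j$ for every $j$.
\end{lemma}

\begin{proof} Choose any connection $\nabla^0$, and smooth functions
$\beta_j:M\to[0,1]$ with support in $U_j$ and equal to $1$ on $V_j$. For
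$J\subset\{1,\ldots,n+1\}$, the product $\sigma_J:=\prod_{j\in J}\sigma_j$ is
an involution of $U_J:=\bigcap_{j\in J}U_j$. The function
$w_J:=\sigma_J^*\prod_{j\in J}\beta_j$ has compact support in $U_J$, and we
extend it by zero. Since $w_\emptyset=1$ on all of $M$, the weighted mean
$$\nabla:=\frac{\sum_Jw_J\,\sigma_J^*\nabla^0}{\sum_Jw_J}$$
is a connection on $M$. The set $V_j$ is preserved by all the involutions, and
$\beta_j=1$ on it. So over $V_j$, for each $J$ not containing $j$, the
pull-back $\sigma_j^*$ interchanges the terms $J$ and $J\cup\{j\}$, both in
the numerator and in the denominator.
\end{proof}


\section{The switching step}

\begin{proposition}\label{switch}--- One has $g_X\,h_Y=h_X\,g_Y$ in
$H^*(S,\Lambda)[[z]]$.
\end{proposition}

\begin{proof} We compare the coefficients of $z^n$. Let $C_X\subset M$ be the
locus of reduced subschemes that contain the marked point of $X$, and define
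$C_Y$ likewise. These are locally closed algebraic submanifolds, submersive
over $S$, with closures
$$\overline C_X=\coprod_{a+b=n}W_X^a\times_SY^{[b]},\qquad
\overline C_Y=\coprod_{a+b=n}X^{[a]}\times_SW_Y^b.$$
On $X^{[a]}\times_SY^{[b]}$ the bundle $T$ is the direct sum of the
corresponding bundles of the factors. As $\Phi$ is multiplicative, base change
and the projection formula show that the two coefficients are
$$p_*\big(\Phi(T)\cap[\overline C_X]\big)\qquad\mbox{and}\qquad
p_*\big(\Phi(T)\cap[\overline C_Y]\big).$$

By Poincar\'e duality it suffices to pair them with an arbitrary closed form
$\gamma$ on $S$. Let $\Phi(\nabla)$ be the Chern--Weil form of the connection
on $T$ given by Lemma \ref{conn}, and put
$\omega:=p^*\gamma\wedge\Phi(\nabla)$. A closed form on $M$ is absolutely
integrable over a smooth dense Zariski open part of a subvariety, and the
integral is its value on the fundamental class \cite[Chapter 0]{GH}. Thus we
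have to show that $\int_{C_X}\omega=\int_{C_Y}\omega$.

Let $D_j:=V_j\setminus(V_1\cup\ldots\cup V_{j-1})$ be the set of subschemes
whose first empty shell is the $j$-th. By (\ref{cover}) these Borel sets
partition $M$, and $\sigma_j(D_j)=D_j$. The involution $\sigma_j$ maps
$C_X\cap V_j$ diffeomorphically onto $C_Y\cap V_j$. It preserves orientations,
because it covers the identity of $S$ and is holomorphic on the fibres.
Finally, $\sigma_j^*\omega=\omega$ on $V_j$ by the choice of $\nabla$. Hence
$$\int_{C_X}\omega=\sum_j\int_{C_X\cap D_j}\omega
=\sum_j\int_{C_Y\cap D_j}\omega=\int_{C_Y}\omega.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{exp}] By Proposition \ref{switch} and
Lemma \ref{two} i) we have $g_X=h_S\cdot g_Y/h_Y$. Integrating over $S$ and
using Lemma \ref{two} i) again, we get
\begin{equation}\label{formula}
z\frac{d}{dz}\log h_S=\int_S\frac{g_Y}{h_Y}.
\end{equation}
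By Lemma \ref{two} ii), the right hand side is $c_1^2(S)B_1+c_2(S)B_2$ for
series $B_1,B_2\in z\Lambda[[z]]$ independent of $S$. Take for $A_i$ the
series without constant term such that $z\frac{d}{dz}A_i=B_i$.
\end{proof}

This completes the proof of Theorem \ref{main} and Corollary \ref{cor}.


\section{A generalization}

The argument also gives the universality and the exponential form of
tautological integrals \cite[Section 4]{EGL}. For a vector bundle $F$ on $S$,
let $F^{[n]}$ be the bundle on $S^{[n]}$ with fibre $H^0(F|_\xi)$ at $\xi$, and
extend this additively to the Grothendieck group $K(S)$. Let
$\Phi_1,\ldots,\Phi_m$ be copies of $\Phi$, each with its own new variables.

\begin{theorem}--- Let $F_1,\ldots,F_m\in K(S)$ have constant ranks. Then each
coefficient of
$$\log\sum_{n\ge0}z^n\int_{S^{[n]}}\Phi(T_{S^{[n]}})\prod_i\Phi_i(F_i^{[n]})$$
is a linear combination of the numbers
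$$c_1^2(S),\quad c_2(S),\quad c_1(S)c_1(F_i),\quad c_1(F_i)c_1(F_j),\quad
c_2(F_i),$$
whose coefficients are universal polynomials in the ranks. In particular,
every integral over $S^{[n]}$ of a polynomial in the Chern classes of
$T_{S^{[n]}}$ and the $F_i^{[n]}$ is a universal polynomial in these numbers
and the ranks.
\end{theorem}

\begin{proof} Write each $F_i$ as a difference of vector bundles, and let $F$
be one of these bundles. Pull $F$ back to $X$ by the second projection, and to
$Y$ by the projection to the base. This gives tautological bundles on
$X^{[n]}$, $Y^{[n]}$ and $M$. The first is the pull-back of $F^{[n]}$, the
second is $p^*F\otimes\ko^{[n]}$, and the third is on each
$X^{[a]}\times_SY^{[b]}$ the direct sum of those of the factors.

Take the charts in (\ref{ell}) so small that $F$ has holomorphic
trivializations $\tau_\alpha$ over them. The map
$$\sum_\alpha\rho_\alpha(x)\,\tau_\alpha(x)^{-1}\tau_\alpha(y):F_y\longrightarrow F_x$$
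is holomorphic in $y$ and is the identity for $y=x$. After shrinking $N_X$ and
$N_Y$, it therefore lifts $\ell$ to an isomorphism between the two pull-backs
of $F$. As in Lemma \ref{tube}, it comes from a holomorphic family by
substitution of the $\rho_\alpha(x)$, so the induced isomorphism of
tautological bundles is smooth. Thus the $\sigma_j$ lift to commuting
involutions of the tautological bundle on $M$, and Lemma \ref{conn} applies
to it.

Now replace $\Phi(T)$ everywhere by $\Phi(T)\prod_i\Phi_i(F_i^{[n]})$. The
proofs of Lemma \ref{two} i) and Proposition \ref{switch} are unchanged, so
(\ref{formula}) still holds. On $Y^{[n]}$ we have
$\ch(F_i^{[n]})=p^*\ch(F_i)\cdot\ch(\ko^{[n]})$, and $\ko^{[n]}$ is associated
to an equivariant bundle on $(\IP^2)^{[n]}$. By the projection formula and the
proof of Lemma \ref{two} ii), the coefficients of $g_Y/h_Y$ are universal
polynomials in the ranks of the $F_i$ and the Chern classes of $T_S$ and the
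$F_i$. Integration over $S$ gives the theorem.
\end{proof}


\begin{thebibliography}{99}
\small

\bibitem{AF} D.~Anderson, W.~Fulton, {\em Equivariant Cohomology in Algebraic
Geometry}. Cambridge University Press, 2024.

\bibitem{BS} G.~B\'erczi, A.~Szenes, {\em Multiple-point residue formulas for
holomorphic maps}. arXiv:2112.15502.

\bibitem{vdB} J.~van den Berg, {\em A uniqueness condition for Gibbs measures,
with application to the 2-dimensional Ising antiferromagnet}. Comm.\ Math.\
Phys.\ 152 (1993), 161--166.

\bibitem{dCM} M.~A.~de Cataldo, L.~Migliorini, {\em The Douady space of a
complex surface}. Adv.\ Math.\ 151 (2000), 283--312.

\bibitem{Douady} A.~Douady, {\em Le probl\`eme des modules pour les
sous-espaces analytiques compacts d'un espace analytique donn\'e}. Ann.\ Inst.\
Fourier 16 (1966), 1--95.

\bibitem{EGL} G.~Ellingsrud, L.~G\"ottsche, M.~Lehn, {\em On the cobordism
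class of the Hilbert scheme of a surface}. J.\ Algebraic Geom.\ 10 (2001),
81--100. arXiv:math/9904095.

\bibitem{Fogarty} J.~Fogarty, {\em Algebraic families on an algebraic surface}.
Amer.\ J.\ Math.\ 90 (1968), 511--521.

\bibitem{GV} I.~Gessel, G.~Viennot, {\em Binomial determinants, paths, and hook
length formulae}. Adv.\ Math.\ 58 (1985), 300--321.

\bibitem{GH} P.~Griffiths, J.~Harris, {\em Principles of Algebraic Geometry}.
Wiley, 1978.

\bibitem{Grivaux} J.~Grivaux, {\em Topological properties of punctual Hilbert
schemes of almost-complex fourfolds (II)}. arXiv:1001.0119.

\bibitem{Li} J.~Li, {\em Zero dimensional Donaldson--Thomas invariants of
threefolds}. Geom.\ Topol.\ 10 (2006), 2117--2171.

\bibitem{Milnor} J.~Milnor, {\em On the cobordism ring $\Omega^*$ and a complex
analogue, I}. Amer.\ J.\ Math.\ 82 (1960), 505--521.

\bibitem{Nesterov} D.~Nesterov, {\em Hilbert schemes of points and
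Fulton--MacPherson compactifications}. arXiv:2501.08269.

\bibitem{Rennemo} J.~V.~Rennemo, {\em Universal polynomials for tautological
integrals on Hilbert schemes}. Geom.\ Topol.\ 21 (2017), 253--314.
arXiv:1205.1851.

\bibitem{Tzeng} Y.-J.~Tzeng, {\em A proof of the G\"ottsche--Yau--Zaslow
formula}. arXiv:1009.5371.

\end{thebibliography}

\end{document}
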